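\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{{\rm P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}

\begin{document}
\title{Very stable linear spaces\\ on the intersection of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Laumon \cite{L} called a bundle on a curve {\it very stable} if it carries no non-zero nilpotent Higgs field. The remaining bundles are now known as {\it wobbly}, and there are few moduli spaces in which they can be written down. Hitchin \cite{H2} recently added a series of examples. The cotangent bundle of a smooth intersection of two quadrics
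$$X=\Big\{\sum x_i^2=\sum\mu_ix_i^2=0\Big\}\subset\PP^{N-1}$$
carries an integrable system, found by Beauville et al.\ \cite{Betal} and given a modular interpretation in \cite{BHL}. Hitchin showed that a point is very stable for this system exactly when the polynomial $p(z)=\sum_i x_i^2\prod_{j\ne i}(z-\mu_j)$ has distinct roots. Bhattacharya and Matsubara \cite{BM} have since proved that the wobbly divisor is irreducible if $\dim X\ge3$, and have found the fundamental group of its complement.

The variety $X$ is the first of a sequence $F_1,\dots,F_g$, where $g=\lfloor (N-1)/2\rfloor$ and $F_k$ parametrizes the linear spaces $\PP^{k-1}\subset X$. Near the other end, $F_{g-1}$ is a moduli space of rank $2$ bundles on a hyperelliptic curve if $N$ is even \cite{DR}, and of rank $2$ parabolic bundles on $\PP^1$ if $N$ is odd \cite{Cas}. The wobbly divisors of these rank $2$ moduli spaces were determined by Pal and Pauly \cite{PP} and by Donagi and Pantev (see \cite{EFK}).

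In this article we determine the nilpotent cone, and with it the very stable points, on $F_k$ for every $k$ and every smooth $X$. If $a$ is a partition with $m_j$ parts equal to $j$, put
\begin{equation}\label{ell}
\ell(a)=\max_{j\ge1}w_j,\qquad w_j=jm_j+(j+1)m_{j+1}+2\sum_{i\ge j+2}m_i .
\end{equation}
The main result, Theorem \ref{main}, says that, up to changes of sign of the coordinates, the irreducible components of the nilpotent cone in $T^*F_k$ correspond to the partitions with $k$ parts and $\ell(a)\le g$. There are exactly $\binom gk$ of these. Each component is explicitly parametrized, and is the conormal variety of its image $Z_a\subset F_k$. A linear space is very stable if and only if it lies on no $Z_a$ with $a\ne(1,\dots,1)$. For $k=1$ the variety $Z_a$ is the locus where $p$ has a square factor of degree $2a-2$, and we recover Hitchin's criterion.

The polynomial $p$ has an analogue for every $k$, but it no longer gives the whole answer. For lines we find exactly which further polynomials have to be tested for square factors, and list all the components of the wobbly divisor (Theorem \ref{lines}). For fixed $k\ge3$ we show that the number of components, up to sign, has exact order of growth $g^k$ (Theorem \ref{many}). For $k\ge 3$ we do not decide, for every $a$, whether $Z_a$ is itself a divisor or lies inside one of the others.

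Components of nilpotent cones for Higgs fields without poles have been studied through Jordan types \cite{Boz,Ser}. Our method is particular to $\PP^1$: we show that each nilpotent Higgs field preserves a {\it canonical} Lagrangian subbundle, and $a$ is its splitting type. The function (\ref{ell}) is the one found by Oblak \cite{Ob} in the study of commuting nilpotent matrices, and the count uses a bijection of Burge \cite{Bur}, which was brought into that subject in \cite{IKM}.

\section{The integrable system}
Let $M$ be the diagonal matrix with distinct entries $\mu_1,\dots,\mu_N$ and put $\delta(z)=\prod(z-\mu_i)$. We call a subspace of $\C^N$ {\it null} if $x^Tx$ and $x^TMx$ both vanish on it. A non-zero null subspace contains no eigenvector of $M$, so is never $M$-invariant. One of dimension $N/2$ would be invariant, and so the dimension is at most $g$. Fix $1\le k\le g$. The variety $F=F_k$ of $k$-dimensional null subspaces $L$ is cut out transversally in the Grassmannian and has dimension $n=k(N-2k-1)$ \cite{Reid}.

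Sections of $\OO(d)$ on $\PP^1$ will be written as polynomials of degree at most $d$, whose roots may include $\infty$, and $dz$ identifies the canonical bundle with $\OO(-2)$.

Write a basis of $L$ as the columns of a matrix $x$ with rows $x_1^T,\dots,x_N^T$. A cotangent vector is $\sum y_i^Tdx_i$, where $y_i\in\C^k$ and
\begin{equation}\label{xy}
\sum x_ix_i^T=\sum\mu_ix_ix_i^T=\sum x_iy_i^T=0.
\end{equation}
The $y_i$ are defined modulo $y_i\mapsto y_i+S(\mu_i)x_i$, with $S(z)$ symmetric of degree at most $1$. These substitutions, together with changes of basis, are the automorphisms of
\begin{equation}\label{standard}
E=\OO^k\oplus\OO(-1)^k
\end{equation}
preserving the $\OO(-1)$-valued symplectic form $\langle(y,x),(y',x')\rangle=y^Tx'-x^Ty'$. Put $v_i=(y_i,x_i)\in E_{\mu_i}$. The equations (\ref{xy}) say that
$$\phi=\sum_{i=1}^N\frac{v_i\otimes v_i}{z-\mu_i}$$
is regular at infinity as a section of $S^2E(-1)$. It defines a meromorphic Higgs field $\Phi:E\to E(-2)$ by $\Phi(s)=\sum\langle v_i,s\rangle v_i/(z-\mu_i)$.

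This is a Lax matrix of Garnier--Gaudin type, and its spectral invariants Poisson-commute (see \cite{AHP}). They descend to the symplectic quotient $T^*F$, and for $k=1$ this is the construction in \cite{H2}. Their common zero set is the {\it nilpotent cone} $\NN\subset T^*F$, and $L$ is {\it very stable} if $\NN\cap T^*_LF=0$.

The restriction of the quadratic form $\langle\Phi s,s\rangle$ to $L\otimes\OO=\OO^k$ depends only on $L$. We write
\begin{equation}\label{P}
P(z)=\sum_{i=1}^N\frac{x_ix_i^T}{z-\mu_i},\qquad p=\delta\det P\in H^0(\OO(N-3k)).
\end{equation}
Here $p$ is holomorphic because the residues of $P$ have rank at most one.

More generally, a {\it triple} $(E,v,\phi)$ will mean any rank $2k$ bundle with an $\OO(-1)$-valued symplectic form, vectors $v_i\in E_{\mu_i}$, and a section $\phi$ of $S^2E(-1)$ with at most simple poles at the $\mu_i$ and residues $v_i\otimes v_i$. It is {\it standard} if $E$ has the form (\ref{standard}), or equivalently if $h^0(E)=k$. The points of $T^*F$ are then the isomorphism classes of standard triples for which the map $H^0(E)\to\C^N$, $s\mapsto(\langle s,v_i\rangle)$, is injective. Its image is $L$.

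\section{Lagrangian subbundles}\label{lag}
Let $B$ be a vector bundle on $\PP^1$ with vectors $u_i\in B_{\mu_i}$. By Serre duality, $S^2B(-1)$ has a section with simple poles and residues $u_i\otimes u_i$ if and only if
\begin{equation}\label{null}
\sum_i\sigma(u_i,u_i)=0\quad\mbox{for all }\sigma\in H^0(S^2B^*(-1)).
\end{equation}
We say that $(B,u)$ is {\it good} if this holds and the map
$$\ev:H^0(B^*(-1))\to\C^N,\qquad f\mapsto(f(u_i))$$
is injective. Quotient bundles of a good pair are good. Taking $\sigma=f^2$ and $\sigma=zf^2$ shows that the image of $\ev$ is null, so that $h^0(B^*(-1))\le g$.

Suppose next that $\Lambda$ is a bundle with vectors $v_i\in\Lambda_{\mu_i}$ and a holomorphic map $\beta:\Lambda\to\Lambda(-2)$. Such a map is always nilpotent. Let $\bar\Lambda$ be the quotient of $\Lambda$ by the saturation of the image of $\beta$. We call $(\Lambda,\beta,v)$ good if $(\bar\Lambda,\bar v)$ is good. Most of what follows depends on a vanishing property.

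\begin{prp}\label{vanish}
Let $(\Lambda,\beta,v)$ and $(\Lambda',\beta',v')$ be good, and let $\sigma:\Lambda\otimes\Lambda'\to\OO(-j)$, with $j\ge1$, satisfy
$$\sigma(\beta\,\cdot,\cdot)+\sigma(\cdot,\beta'\cdot)=0,\qquad \sigma(v_i,\cdot)=0=\sigma(\cdot,v_i')\quad\mbox{for all }i.$$
Then $\sigma=0$.
\end{prp}
\begin{prf}
First let $(B,u)$ be good, with $m$ of the $u_i$ non-zero. We claim that
\begin{equation}\label{deg}
2\deg B+m\ge0.
\end{equation}
Take a section $\phi$ with residues $u_i\otimes u_i$, and let $B_0$ be the smallest subbundle such that $\phi$ lies in $S^2B_0(-1)$. It contains every $u_i$. The determinant of $\phi$ is a non-zero section of $(\det B_0)^2(-\rk B_0)$ with at most $m$ poles, all simple, so $2\deg B_0+m\ge0$. Since $\ev$ is injective, $B/B_0$ has no maps to $\OO(-1)$, and its degree is non-negative. This gives (\ref{deg}).

If $\sigma\ne0$, take the largest $w$ for which $\tau=\sigma(\beta^w\cdot,\cdot)=\pm\sigma(\cdot,\beta'^w\cdot)$ is non-zero. Then $\tau$ descends to $\bar\Lambda\otimes\bar\Lambda'$ and still annihilates the $v_i$ and $v_i'$. Dividing by its left and right kernels, we obtain a generically nondegenerate pairing between good pairs $(B,u)$ and $(B',u')$, with values in a line bundle of negative degree. Its determinant vanishes at $\mu_i$ whenever $u_i$ or $u_i'$ is non-zero. Hence $-\deg B-\deg B'>\max(m,m')\ge(m+m')/2$, contradicting (\ref{deg}).
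\end{prf}

Now take a triple and suppose that $\Phi$ preserves a Lagrangian subbundle $\Lambda\subset E$. The residue $s\mapsto\langle v_i,s\rangle v_i$ preserves $\Lambda_{\mu_i}$, which forces $v_i\in\Lambda_{\mu_i}$. So $\beta=\Phi|_\Lambda$ is holomorphic, hence nilpotent, and $\Phi$ is nilpotent too. Conversely a nilpotent $\Phi$ preserves a Lagrangian subspace over the field $\C(z)$, and so a Lagrangian subbundle.

If a subbundle $\Lambda_0\subset\Lambda$ contains the image of $\beta$, then $\Phi$ descends to $\Lambda_0^\perp/\Lambda_0$ and there annihilates the Lagrangian $B=\Lambda/\Lambda_0$. The induced Higgs field is therefore a section $\phi_B$ of $S^2B(-1)$, whose residues are the squares of the images of the $v_i$. In particular $\bar\Lambda$ satisfies (\ref{null}), and $\Lambda$ is good precisely when
\begin{equation}\label{good}
f\in H^0(\Lambda^*(-1)),\quad f\beta=0,\quad f(v_i)=0\mbox{ for all }i\quad\Longrightarrow\quad f=0.
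\end{equation}

\begin{prp}\label{canon}
A nilpotent triple has one and only one good invariant Lagrangian subbundle.
\end{prp}
\begin{prf}
If there are two, Proposition \ref{vanish} shows that the symplectic pairing between them vanishes, so they coincide.

For existence, take an invariant Lagrangian $\Lambda$ of maximal degree, and suppose that $f\ne0$ violates (\ref{good}). Put $\Lambda_0=\ker f$ and $B=\Lambda/\Lambda_0\cong\OO(-b)$. On $B$ the map $f$ is a section of $\OO(b-1)$, so at most $b-1$ of the $v_i$ have non-zero image. Then $\phi_B$, a section of $\OO(-2b-1)$ with at most $b-1$ poles, is zero. Every line subbundle of $\Lambda_0^\perp/\Lambda_0$ thus gives an invariant Lagrangian. This rank $2$ bundle has degree $-1$, so it has a line subbundle of degree at least $0>-b$, which contradicts maximality.
\end{prf}

For a point of $\NN$ this $\Lambda$ has no non-zero sections, since a section would be orthogonal to every $v_i$. Hence
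\begin{equation}\label{type}
\Lambda\cong\OO(-a_1)\oplus\dots\oplus\OO(-a_k),\qquad 1\le a_1\le\dots\le a_k .
\end{equation}
We call the partition $a$ the {\it type} of the point, and write $\NN_a$ for the set of points of type $a$ and $|a|=\sum a_j$.

\section{Extensions}\label{ext}
Fix $\Lambda$ as in (\ref{type}). Symplectic extensions $0\to\Lambda\to E\to\Lambda^*(-1)\to0$ are classified by
$$\epsilon\in H^1(S^2\Lambda(1))=H^0(S^2\Lambda^*(-3))^*,$$
and the cohomology sequence gives
\begin{equation}\label{sections}
H^0(E)=\{f\in H^0(\Lambda^*(-1)):\epsilon(fh)=0\mbox{ for all }h\in H^0(\Lambda^*(-2))\}.
\end{equation}
The Higgs fields which preserve $\Lambda$ form an extension of $\End\Lambda(-2)$ by $S^2\Lambda(-1)$, whose connecting map is the symmetrized product with $\epsilon$. There is a $\phi$ which induces a given $\beta$ and has residues $v_i\otimes v_i\in S^2\Lambda_{\mu_i}$ exactly when the classes in $H^1(S^2\Lambda(-1))$ defined by $\beta$ and by the residues cancel. It is unique, since $H^0(S^2\Lambda(-1))=0$. Write $\sigma_\beta=\sigma(\beta\,\cdot,\cdot)+\sigma(\cdot,\beta\,\cdot)$. After absorbing a constant into $\epsilon$, the condition reads
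\begin{equation}\label{key}
\sum_{i=1}^N\sigma(v_i,v_i)=\epsilon(\sigma_\beta)\quad\mbox{for all }\sigma\in\Sigma=H^0(S^2\Lambda^*(-1)).
\end{equation}
These are quadratic equations in $(\beta,v,\epsilon)$. Let $Y_a$ be the set of solutions which satisfy the open condition (\ref{good}), and $Y_a^\circ$ the open subset where $E$ is standard.

\begin{prp}\label{smooth}
(i) $Y_a$ is empty or smooth of pure dimension $n+\dim\Aut\Lambda$, and its projection to $\beta\in H^0(\End\Lambda(-2))$ is a submersion.

(ii) $Y_a^\circ$ is dense in $Y_a$. It maps onto $\NN_a$, and the fibres are free orbits of $\Aut\Lambda$.

(iii) The canonical $1$-form of $T^*F$ pulls back to zero on $Y_a^\circ$.
\end{prp}
\begin{prf}
(i) A linear relation among the derivatives of the equations (\ref{key}) with respect to $(v,\epsilon)$ is a $\sigma$ with $\sigma(v_i,\cdot)=0$ and $\sigma_\beta=0$. It vanishes by Proposition \ref{vanish}. The dimension follows from $h^0(\End\Lambda(-2))=\dim\Aut\Lambda-k^2$ and $\dim\Sigma-h^0(S^2\Lambda^*(-3))=k(k+1)$.

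(ii) If $Y_a^\circ$ is not dense, there is a non-empty open set on which $E$ has constant splitting type with largest summand $\OO(j)$, $j\ge1$. At one of its points let $s$ be the section of this summand which vanishes only at infinity, and put $f=\langle s,\cdot\rangle|_\Lambda$. Since $H^0(\Lambda)=0$, we have $f\ne0$.

As $h^0(E)$ is constant, $s$ extends to first order along any tangent vector to $Y_a$. Then (\ref{sections}) gives $\dot\epsilon(f^2)+\epsilon(\dot ff)=0$, and the second term is zero because $f$ also lifts to $H^0(E(-1))$. So $\dot\epsilon(f^2)$ vanishes on the tangent space and is a combination of the linearized equations. This means that there is a $\sigma\in\Sigma$ with $\sigma_\beta=f^2$ and $\sigma(v_i,\cdot)=0$. It follows that $f(v_i)^2=2\sigma(v_i,\beta v_i)=0$. Thus $\Phi$ restricts to a holomorphic map $\OO(j)\to E(-2)$, which must vanish. Hence $f\beta=0$, contradicting (\ref{good}).

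At a point of $Y^\circ_a$, suppose $s\in H^0(E)$ is orthogonal to all the $v_i$. In the same way $\Phi s=0$, and (\ref{good}) gives $s\in H^0(\Lambda)=0$. The triple is therefore a point of $T^*F$, and by construction we obtain all of $\NN_a$. By Proposition \ref{canon} an isomorphism of triples preserves $\Lambda$, so the fibres are orbits of $\Aut\Lambda$. An element of a stabilizer lifts to an automorphism of $E$ fixing the $v_i$. Since the $x_i$ span $\C^k$, this is given by an $S$ with $S(\mu_i)x_i=0$, and $S=0$ by Proposition \ref{vanish} applied to $(\OO(-1)^k,0,x)$.

(iii) Along a path in $Y^\circ_a$ we may take $E$ to be fixed and let $\Lambda$ move, with derivative $\sigma\in\Sigma$. The class of $\sigma$ in $H^1(\End\Lambda)$ is its product with $\epsilon$, and this is zero because the splitting type is constant. Pairing with $\beta$ gives $\epsilon(\sigma_\beta)=0$. By (\ref{xy}) and (\ref{key}),
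$$2\sum y_i^T\dot x_i=\sum\langle v_i,\dot v_i\rangle=\pm\sum\sigma(v_i,v_i)=0.$$
\end{prf}

\section{Hessenberg varieties}
We have next to decide when $Y_a$ is non-empty and when it is connected. Fix $\beta$, let $Y_\beta$ be the fibre of $Y_a$ over it, and put
$$\ell=\ell(\beta)=h^0(\bar\Lambda^*(-1))=\dim\{f\in H^0(\Lambda^*(-1)):f\beta=0\}.$$
This is positive, since $h^0(\Lambda^*(-1))>h^0(\Lambda^*(-3))$. A point of $Y_\beta$ determines a null subspace $K\subset\C^N$ of dimension $\ell$, the image of $\ev$.

\begin{prp}\label{conn}
$Y_\beta$ is non-empty if and only if $\ell\le g$. It is connected if $2\ell+1<N$. If $2\ell+1=N$ it has $2^{2g}$ components, one for each $K\in F_g$, and the changes of sign $v_i\mapsto\pm v_i$ permute them transitively.
\end{prp}
\begin{prf}
We have seen that $\ell\le g$ is necessary, so assume it. We first express $Y_\beta$ as a tower of bundles of affine spaces over a simpler variety.

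Equation (\ref{key}) can be solved for $\epsilon$ if and only if $\sum\sigma(v_i,v_i)=0$ whenever $\sigma_\beta=0$, and the solutions form an affine space of fixed dimension. Let $\Lambda^w$ be the saturation of the image of $\beta^w$, and filter these remaining equations by
$$\Sigma_w=\{\sigma\in\Sigma:\sigma_\beta=0,\ \sigma(\cdot,\beta^{w+1}\cdot)=0\}.$$
Those in $\Sigma_0$ are the equations (\ref{null}) for $\bar\Lambda$. An element of $\Sigma_w$ vanishes on $\Lambda^i\times\Lambda^j$ for $i+j>w$, so its equation involves only $v$ modulo $\Lambda^{w+1}$. If $w\ge1$, adding $v_i'\in\Lambda^w_{\mu_i}$ to $v_i$ changes it by the linear term $2\sum\sigma(v_i,v_i')$. Suppose this is zero for all $v'$. Then $\sigma(\cdot,\beta^w\cdot)$ is a symmetric or skew form on $\bar\Lambda$ annihilating the $\bar v_i$. It vanishes by Proposition \ref{vanish}, and $\sigma\in\Sigma_{w-1}$. So lifting a solution from $\Lambda/\Lambda^w$ to $\Lambda/\Lambda^{w+1}$ means solving affine linear equations, indexed by $\Sigma_w/\Sigma_{w-1}$, whose linear parts are independent.

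Now write $\bar\Lambda=B\oplus B'$, where $B=\bigoplus\OO(-b_j)$ with $b_j\ge1$ and the summands of $B'$ have non-negative degree. Then $\sum b_j=\ell$. The equations involving the $B'$-components of $\bar v$ are linear in them, and are independent by Proposition \ref{vanish} applied to $B$ and the good pair $(B',0)$. We are reduced to the variety $U$ of those $u$ for which $(B,u)$ is good.

A point of $U$ is a collection of vectors $u^j\in\C^N$ such that the $M^su^j$, $0\le s<b_j$, are a basis of a null subspace $K$. Those with $s<b_j-t$ span a subspace $K_t$, and the isotropic flag $K=K_0\supset K_1\supset\cdots$ satisfies
\begin{equation}\label{hess}
MK_{t+1}\subset K_t,\qquad MK_0\subset K_0^\perp .
\end{equation}
Let $H$ be the projective variety of all isotropic flags of these dimensions satisfying (\ref{hess}). Then $U$ is Zariski open in the vector bundle $\bigoplus_jK_{b_j-1}$ over $H$. This $H$ is a Hessenberg variety of the kind studied in \cite{GKM,CVX}, and we use the standard argument for its smoothness.

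Let $M$ vary over the connected set $R$ of symmetric matrices with distinct eigenvalues. For a fixed flag, (\ref{hess}) defines a linear space $\mathfrak h$ of symmetric matrices. Since $2\ell<N$ the flags form one $SO(N)$-orbit, so the total space of the family of varieties $H$ is smooth and connected. Its projection to $R$ is proper, and the image of the derivative is $\mathfrak h+[\mathfrak{so}(N),M]$. A symmetric matrix $\xi$ orthogonal to this image commutes with $M$. It is also nilpotent, because $\mathfrak h$ contains every symmetric matrix preserving the flag. Hence $\xi=0$. The family is therefore a fibre bundle, and monodromy is transitive on the components of $H$.

Consider now
$$X_\ell=\{[u]\in\PP^{N-1}:u^TM^su=0,\ 0\le s<2\ell\}.$$
By the Vandermonde determinant, any point has at least $2\ell+1$ non-zero coordinates, and $X_\ell$ is a smooth complete intersection of dimension $N-1-2\ell\ge0$. Setting $u^j=M^{b_1+\dots+b_{j-1}}u$ gives a point of $U$, and so a map $X_\ell\to H$ of fibre bundles over $R$. By transitivity its image meets every component of $H$. If $2\ell+1<N$ then $X_\ell$ is connected, and so are $H$ and $U$.

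If $2\ell+1=N$ then $X_\ell$ is a single orbit of $2^{2g}$ points under changes of sign. They give different subspaces $K$, because $\C u$ is the set of vectors $u'$ with $M^su'\in K$ for all $s<\ell$. Since $F_g$ is finite, they lie on different components. The case $B=\OO(-1)^g$, where $H=F_g$, shows that every $K\in F_g$ occurs.
\end{prf}

\section{Partitions}
\begin{prp}\label{oblak}
For general $\beta$, the integer $\ell(\beta)$ is the number $\ell(a)$ in (\ref{ell}).
\end{prp}
\begin{prf}
For a bundle $A$ let $A_{\ge j}$ be the sum of its summands of degree at least $j$. We show that for a general map $A\to B$ the kernel of $H^0(A(-1))\to H^0(B(-1))$ has dimension
$$D(A,B)=\max_{j\ge1}(\deg A_{\ge j}-\deg B_{\ge j}).$$
For $A=\Lambda^*$ and $B=\Lambda^*(-2)$ the $j$th term is $w_j$.

The dimension is at least $D(A,B)$ because $A_{\ge j}$ maps to $B_{\ge j}$. We construct a map attaining it by induction on the rank of $B$. Discard all summands of degree $\le0$. The case $B=0$ is clear, so write $B=\OO(c)\oplus B'$ with $c$ the least degree, and $A=A_{\ge c+1}\oplus A''$. Using monomials, choose a map $A''\to\OO(c)$ which has maximal rank on $H^0(A''(-1))$, and extend it by zero to $A$. Its kernel $A'$ has
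$$h^0(A'(-1))=\max(\deg A-c,\ \deg A_{\ge c+1}).$$
For $j>c$ the $j$th terms of $D(A',B')$ and $D(A,B)$ agree. For $j\le c$ the $j$th term of $D(A',B')$ is at most $h^0(A'(-1))-\deg B'$, which is bounded by the first or the $(c+1)$st term of $D(A,B)$. So $D(A',B')\le D(A,B)$. Finally $A/A'\subset\OO(c)$ gives $\Ext^1(A/A',B')=0$, so the map $A'\to B'$ provided by induction extends to $A$.
\end{prf}

Call a partition with $k$ parts {\it admissible} if $\ell(a)\le g$. Their number can be read off from \cite{Ob} and \cite{IKM}, but it is short enough to derive here.

\begin{prp}\label{count}
There are $\binom gk$ admissible partitions.
\end{prp}
\begin{prf}
Define a set $J$ by descending induction: $j\in J$ if $m_j>0$ and $j+1\notin J$. Burge's partition $\partial a$ is obtained by lowering one part $j$ to $j-1$ for each $j\in J$, and deleting a zero part if one appears. This is a bijection from partitions with $k$ parts to those with $k$ or $k-1$ parts. To invert it, restore the zero part if necessary, raise one copy of the least part $j$ by one, pass to the least part which was at least $j+2$, and so on. By Pascal's rule it is enough to show that $\ell(\partial a)=\ell(a)-1$, where $\ell(\emptyset)=0$.

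If $\chi$ is the characteristic function of $J$, then $w_j$ changes by
$$-j\chi(j)-\chi(j+1)+(j-1)\chi(j+2).$$
This is $-1$ if $j+1\in J$, or if $j$ and $j+2$ both lie in $J$. In the three remaining cases we use $w_{j+1}-w_j=j(m_{j+2}-m_j)$.

If only $j$ lies in $J$, then $w_j$ drops by $j$ and $m_{j+1}=0$. For $j>1$ we then have $w_{j-1}\ge w_j$, and $w_{j-1}$ drops by exactly one. If only $j+2$ lies in $J$, then $m_j=0$, so $w_j\le w_{j+1}-j$, and $w_j$ rises by $j-1$. If none of the three lies in $J$, then $m_j=m_{j+1}=0$ and $w_j$ is unchanged. It is either zero or less than $w_{i-1}$, where $i$ is the least part greater than $j$. Thus all the new values are at most $\ell(a)-1$, and this value is attained.
\end{prf}

\section{Very stable points}
Let $Z_a\subset F$ be the closure of the image of $\NN_a$. We can now put the pieces together.

\begin{thm}\label{main}
Let $X\subset\PP^{N-1}$ be any smooth intersection of two quadrics, and let $1\le k\le g$.

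(i) The nilpotent cone in $T^*F_k$ is the disjoint union of the $\binom gk$ sets $\NN_a$ with $a$ admissible. Each is non-empty of pure dimension $n$.

(ii) $\NN_a$ is irreducible unless $N$ is odd and $\ell(a)=g$, in which case it has $2^{2g}$ components, permuted transitively by changes of sign. The number of irreducible components of $\NN$ is therefore
$$\binom gk\quad\mbox{if }N=2g+2,\qquad\binom{g-1}k+2^{2g}\binom{g-1}{k-1}\quad\mbox{if }N=2g+1.$$
Each is the conormal variety of its image in $F_k$.

(iii) A subspace $L$ is very stable if and only if it lies on no $Z_a$ with $a\ne(1,\dots,1)$ admissible. Equivalently, there is no such $a$ and no solution of (\ref{key}) satisfying (\ref{good}) for which the space (\ref{sections}) has dimension $k$ and is mapped onto $L$ by $f\mapsto(f(v_i))$. The wobbly locus is empty or has pure codimension one.
\end{thm}
\begin{prf}
By Proposition \ref{smooth}(i), every component of $Y_a$ meets the fibre over a general $\beta$. So, by Propositions \ref{conn} and \ref{oblak}, $Y_a$ is non-empty exactly when $a$ is admissible, and is irreducible if $2\ell(a)+1<N$. If $2\ell(a)+1=N$ then $g=\ell(a)\le\ell(\beta)\le g$ at every point. The subspace $K$ then defines a morphism from $Y_a$ to the finite set $F_g$, and its fibres are the $2^{2g}$ components.

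The group $\Aut\Lambda$ is connected. By Propositions \ref{canon} and \ref{smooth}(ii), the components of the various $Y_a^\circ$ therefore map onto disjoint irreducible constructible sets of dimension $n$ which cover $\NN$. Their closures are the irreducible components of $\NN$, and Proposition \ref{count} counts them. They are conical, and the canonical $1$-form vanishes on them, so they are conormal varieties.

For $a=(1,\dots,1)$ we have $\beta=0$ and $\epsilon=0$, so $\NN_a$ is the zero section. Since the wobbly locus is closed, this gives the criterion in (iii). No other conormal variety maps onto a component of $F$, so very stable points are dense.

Finally, the spectral invariants generate a graded ring. Its dimension is at most $n$ because they Poisson-commute, and at least $n$ because $\dim\NN=n$. So $\NN$ is the zero set of $n$ homogeneous functions, and the wobbly locus is defined locally by their resultant.
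\end{prf}

\begin{rmks}

\noindent 1. Write a basis of (\ref{sections}) as the rows of a polynomial matrix $G$. This is the projection $\Lambda\to\OO(-1)^k$, so $x_i=G(\mu_i)v_i$, and $\det G$ is a section of $\OO(|a|-k)$. When $\beta=0$ we have $\phi=\phi_\Lambda$ and
\begin{equation}\label{square}
P=G\phi_\Lambda G^T,\qquad p=(\det G)^2\,\delta\det\phi_\Lambda .
\end{equation}
So $P$ has a square factor as a matrix, and (\ref{key}) is a deformation of this condition.

\noindent 2. For $k=1$ we always have $\beta=0$. Conversely, suppose $G^2$ divides $p$, with $G$ of degree $a-1$. The residues of $P/G^2$ are $v_i^2$, where $x_i=G(\mu_i)v_i$, and any polynomial of degree $a$ prime to $G$ completes it to an embedding $\OO(-a)\subset E$. Thus $Z_a$ is the locus where $p$ has a square factor of degree $2a-2$, and (iii) is Proposition 1 of \cite{H2}. The resulting parametrization of $Z_2$ by $\PP^1\times X_2$ appears in \cite{BM}.

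\noindent 3. The proof shows that the system on $T^*F_k$ is completely integrable. For $N$ even and $k=g-1$, every function on $T^*F$ is a polynomial in the Hamiltonians of \cite{H1}. So $\NN$ is a conical union of their fibres, and having dimension $n$ it is the usual nilpotent cone. Its $\binom g{g-1}=g$ components are those described in \cite{PP}.
\end{rmks}

\section{Lines}
Take $k=2$, so that $p$ has degree $N-6$. The admissible partitions are those with $a_2\le a_1+1$ and $a_1+a_2\le g$, and those with $a_1+2\le a_2\le g$. A map $l:\PP^1\to\PP(L)$ of degree $e$ is a subbundle $\OO(-e)\subset L\otimes\OO$, and it defines a polynomial
$$p_l=\delta\,P(l,l)\in H^0(\OO(N-3+2e)).$$
For $e=0$ this is Hitchin's polynomial at a point of the line.

\begin{thm}\label{lines}
Let $N\ge8$. A line $\PP(L)\subset X$ is very stable if and only if

(a) $p$ has $N-6$ distinct roots, and

(b) there is no map $l:\PP^1\to\PP(L)$ of degree $e$, $0\le e\le g-3$, for which $p_l$ is divisible by the square of a section of $\OO(2e+2)$.

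\noindent The wobbly divisor is the union of $Z_{(1,2)}$, which is the locus where (a) fails, and the $Z_{(e+1,e+3)}$ for $0\le e\le g-3$. All of these are divisors. Hence there are $g-1$ irreducible components if $N$ is even, and $g-2+2^{2g}$ if $N$ is odd.
\end{thm}
\begin{prf}
{\it A wobbly line violates (a) or (b).} Take a point of $\NN_a$ with $a\ne(1,1)$. If $a_2\le a_1+1$ then $\beta=0$, and (a) fails by (\ref{square}). Otherwise $\Lambda_0=\OO(-a_1)$ contains the image of $\beta$. The pairing with $\Lambda_0$ is a map $L\otimes\OO\to\OO(a_1-1)$, whose kernel contains a line subbundle $l$ of degree $-e$ with $e\le a_1-1\le g-3$. Put $B=\Lambda/\Lambda_0$. Since $l\subset\Lambda_0^\perp$,
\begin{equation}\label{tangent}
P(l,l)=\gamma^2\phi_B,
\end{equation}
where $\gamma$ is the pairing of $l$ with $B$. It has degree $e+a_2-1\ge2e+2$, so (b) fails.

\medskip
{\it If (a) fails then $L\in Z_{(1,2)}$.} We claim that $L$ lies in a $3$-dimensional null subspace $K$ containing vectors $u\ne0$ and $Mu$. Put $T=(L+ML)^\perp$. If $\dim(L+ML)<4$ then $L$ already contains such vectors, and the two quadrics have a common zero in $T/L$ because its dimension is at least $N-5\ge3$.

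Suppose then that $\dim(L+ML)=4$. Up to sign $p$ is the determinant of $\left(\begin{smallmatrix}z-M&x\\x^T&0\end{smallmatrix}\right)$, so it is proportional to the discriminant of the form $z-M$ on $L^\perp$. This form gives a constant perfect pairing of $L$ with $L^\perp/T$, so $p$ is also proportional to its discriminant on $T/L$. If (a) fails, some member $z_0$ of the pencil on $T/L$ therefore has in its kernel a non-zero vector $u$ which is isotropic for the whole pencil. Put $K=L+\C u$. If $z_0$ is finite then $(z_0-M)u\in L+ML$, and after changing $u$ by an element of $L$ we have $Mu\in K$. If $z_0=\infty$ then $u\in L+ML$, so $Mu'\in K$ for some non-zero $u'\in L$. This proves the claim.

Complete $u,Mu$ to a basis of $K$. As in the proof of Proposition \ref{conn}, this gives a good pair with $\Lambda=\OO(-1)\oplus\OO(-2)$, which solves (\ref{key}) with $\beta=0$ and any $\epsilon$. Here $\epsilon$ is an arbitrary linear form on $H^0(\Lambda^*(-1))=K$, and (\ref{sections}) is its kernel. We may choose this to be $L$. So $Z_{(1,2)}$ is the zero set of the discriminant of $p$, and is a divisor.

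\medskip
{\it If (a) holds and (b) fails then $L\in Z_{(e+1,e+3)}$.} Write $P(l,l)=\gamma^2P'$, with $\gamma\ne0$ of degree $2e+2$, where $P'$ is a section of $\OO(-2e-7)$ with simple poles at the $\mu_i$. If $P'$ were zero then $\delta p$ would be a square, forcing $p=0$. So at least $2e+7$ of its residues $u_i^2$ are non-zero. Choose signs so that $\gamma(\mu_i)u_i=l(\mu_i)^Tx_i$.

Let $A$ be the bundle generated by $L\otimes\OO$ and $f=l/\gamma$. It is an extension of $\OO(e)$ by $\OO(e+2)$, so $A=\Lambda^*(-1)$ with $\Lambda$ of type $(e+1,e+3)$. Define $v_i$ to take the values $x_i$ on $L$ and $u_i$ on $f$. Let $\beta$ be dual to $A\to\OO(e)\subset A(-2)$. Then (\ref{good}) holds.

We want a solution $\epsilon$ of (\ref{key}) which vanishes on $L\cdot H^0(A(-1))$. One exists provided $\sum\sigma(v_i,v_i)=0$ whenever $\sigma_\beta$ lies in this subspace. Take a local basis $l,l'$ of $L\otimes\OO$ with $l'\beta=f$. Then
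$$\sigma=c_1f^2+c_2fl'+c_3l'^2,\qquad\sigma_\beta=c_2f^2+2c_3fl',$$
and the hypothesis implies that $\gamma$ divides $c_2$. The contraction of $\sigma$ with $P$ is the meromorphic differential $c_1P'+(c_2/\gamma)P(l,l')+c_3P(l',l')$. Its only poles are at the $\mu_i$, with residues $\sigma(v_i,v_i)$, and so these sum to zero.

We obtain a point of $Y_a$ with $L\subset H^0(E)$. The subsheaf $L\otimes\OO\subset E$ is isotropic since $H^0(\OO(-1))=0$. It is a subbundle, for otherwise $P$ would extend to its saturation and $p$ would have a square factor. So $E$ is an extension of $\OO(-1)^2$ by $\OO^2$, hence standard, and $L\in Z_a$.

\medskip
{\it $Z_a$ is a divisor for $a=(e+1,e+3)$.} We first show that at a general point of $Y_a^\circ$
\begin{equation}\label{gen}
L\otimes\OO\to\Lambda_0^*(-1)=\OO(e)\mbox{ is surjective, and }\det G\mbox{ is prime to }\delta .
\end{equation}
By Theorem \ref{main}(ii) one example is enough. Write $v_i=(w_i,u_i)$ and take the single entry of $\beta$ to be $1$. Then (\ref{key}) says that $[u]\in X_{e+3}$ and
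\begin{equation}\label{eps}
\epsilon_{22}(h)=\sum u_iw_ih(\mu_i),\qquad 2\epsilon_{12}(h)=\sum w_i^2h(\mu_i),
\end{equation}
with $w$ and $\epsilon_{11}$ arbitrary. By (\ref{sections}), $L$ consists of the pairs $(f_1,f_2)$, of degrees at most $e$ and $e+2$, such that
\begin{equation}\label{hankel}
\begin{split}
\epsilon_{11}(f_1h)+\epsilon_{12}(f_2h)&=0\quad(\deg h<e),\\
\epsilon_{12}(f_1h)+\epsilon_{22}(f_2h)&=0\quad(\deg h<e+2).
\end{split}
\end{equation}
Choose $u$ with no zero coordinate and a general polynomial $\gamma_2$ of degree $e+2$. Put $\pi(z)=\prod_{i\le e+3}(z-\mu_i)$, and define $w$ by $u_iw_i\gamma_2(\mu_i)\pi'(\mu_i)=1$ for $i\le e+3$ and $w_i=0$ otherwise. For $f_1=0$, the solutions of the second equation in (\ref{hankel}) are then the multiples of $\gamma_2$. Moreover $\epsilon_{12}(\gamma_2)\ne0$ if $e\ge1$, since it is a fixed non-trivial linear combination of the $1/\gamma_2(\mu_i)$.

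Now put $\epsilon_{11}(h)=t^{-1}\sum_{s=1}^eh(z_s)$ with general $z_s$, and $\gamma_1=\prod(z-z_s)$. For small $t$ the solutions of (\ref{hankel}) have a basis
$$(\gamma_1,*)+O(t),\qquad(t\eta+O(t^2),\ \gamma_2+O(t)).$$
Here $\eta(z_s)=-\epsilon_{12}(\gamma_2h_s)$, where $h_s$ is the Lagrange polynomial of degree $e-1$ for the node $z_s$. This is non-zero, because $h_s$ is general up to scale. So the two first components have no common zero, and $\det G$ tends to $\gamma_1\gamma_2$. This gives (\ref{gen}).

Where (\ref{gen}) holds and $\beta\ne0$, the subbundle $l$ in (\ref{tangent}) has degree $-e$ and $\gamma$ is proportional to $\det G$. At a zero of $\gamma$ the vector $l$ lies in $\Lambda$. It does not lie in $\Lambda_0$, since $\Lambda_0$ pairs non-trivially with $L$. So $\Phi l$ spans $\Lambda_0$ at that point, and $P(l,l')\ne0$ there.

Consider a path of such points with $L$ fixed. Differentiating (\ref{tangent}) shows that $\gamma$ divides $\delta P(l,\dot l)$, and so it divides $l\wedge\dot l$. This has degree $2e<\deg\gamma$, so it vanishes. Thus $l$ is constant, and so is the divisor of $\gamma$, being part of the divisor of $p_l\ne0$. These determine $\Lambda\subset\OO(-1)^2$ and $v$. The one parameter $\beta$ now determines $\epsilon_{12}$ and $\epsilon_{22}$ as in (\ref{eps}). It also determines $\epsilon_{11}$ by (\ref{hankel}), since by (\ref{gen}) the products $f_1h$ span $H^0(\OO(2e-1))$. The general fibre of $\NN_a\to Z_a$ therefore has dimension one.

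Different components of $\NN$ have different images, being conormal varieties, and the count follows from Theorem \ref{main}(ii).
\end{prf}

\begin{rmks}

\noindent 1. For every $N\ge8$ there are wobbly lines for which $p$ has distinct roots. The first examples are the general lines meeting the locus $Z_3\subset X$, where Hitchin's polynomial has two double roots.

\noindent 2. For $N=8$ the variety $F_2$ is the moduli space of rank $2$ bundles with fixed odd determinant on a hyperelliptic curve of genus $3$. We find two components, in agreement with \cite{PP}.
\end{rmks}

\section{Higher dimensions}
For $k=1$ and $k=2$ only a small proportion of the $\binom gk$ partitions give divisors. This changes at $k=3$.

\begin{thm}\label{many}
Let $k\ge3$. If $a_{k-1}+2\le a_k\le a_{k-1}+3a_{k-2}$ and $3k|a|\le N$, then $Z_a$ is an irreducible component of the wobbly divisor. Consequently there is a constant $c_k>0$ such that, for large $g$, the number of components up to changes of sign lies between $c_kg^k$ and $\binom gk$.
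\end{thm}
\begin{prf}
Since $\ell(a)\le|a|$, the variety $Y_a$ is non-empty and irreducible. Put $d=|a|-k$. At a general point of $Y_a^\circ$ two open conditions hold:
\begin{itemize}
\item $\det G$ has $d$ distinct finite roots $z_s$, different from the $\mu_i$;
\item no non-zero polynomial vector $r$ of degree at most $3d+1$ satisfies $r(\mu_i)^Tx_i=0$ for all $i$.
\end{itemize}
Indeed both hold for a direct sum of general rank $2$ triples of types $a_1,\dots,a_k$, whose poles lie in $k$ disjoint sets of $3|a|$ points.

By the first condition, $\Lambda$ is the graph $y=Sx$ of a symmetric rational matrix
$$S(z)=S_0+zS_1+\sum_{s=1}^dt_s\frac{l_sl_s^T}{z-z_s},\qquad t_s\ne0.$$
Projection identifies $\Lambda$ with the sheaf of sections $\xi$ of $\OO(-1)^k$ satisfying $l_s^T\xi(z_s)=0$. Let $\kappa_s\in\Lambda_{z_s}$ span the kernel of the projection at $z_s$.

At the direct sum we have $\beta=0$, and the left side of (\ref{key}) is a submersion in $v$ by Proposition \ref{vanish}. So $Y_a$ dominates the space of pairs $(\beta,\epsilon)$. Every nearby configuration of points $[\kappa_s]\in\PP(\Lambda)$ occurs for some $\epsilon$, as we see by modifying $\Lambda$ at these points and taking a graph. We may therefore assume that $\beta$ and the $d$ points $[\kappa_s]$ are jointly general.

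Fix a general $L\in Z_a$. By Theorem \ref{main}, the vectors $y$ representing points of $\NN_a$ over $L$ with the above properties are dense in a linear space. We have $y_i=S(\mu_i)x_i$. Given a linear relation among three such $y$, the same combination of the matrices $S$ annihilates each $x_i$ at $\mu_i$. On clearing denominators it has degree at most $3d+1$, so it is zero by the second condition. Thus $S$ depends linearly on $y$. Its poles $z_s$ are then fixed. So are the lines $\C l_s$, since a linear space of symmetric matrices of rank at most one has dimension at most one. Hence $\Lambda\subset\OO(-1)^k$ is fixed, and the cotangent vector is determined by $t=(t_s)$. We have to show that any other value $t'$, with Higgs field $\beta'$ on $\Lambda$, is proportional to $t$.

In terms of $\xi$ we have
$$\beta=\sum_{i=1}^N\frac{x_iy_i^T}{z-\mu_i}-PS.$$
Represent $\kappa_s$ by $(z-z_s)\xi_0$, with $l_s^T\xi_0=1$. Then $\beta\kappa_s$ projects to $-t_sP(z_s)l_s$. So $\kappa_s$ is an eigenvector of $\beta'-(t_s'/t_s)\beta$, and since this is nilpotent,
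\begin{equation}\label{parallel}
\beta'\kappa_s=(t_s'/t_s)\,\beta\kappa_s .
\end{equation}

Let $\beta_1$ and $\beta_2$ be the components of $\beta$ in the summands $\OO(-a_{k-1})$ and $\OO(-a_{k-2})$. They are linear forms on $\Lambda$, lying in non-zero spaces of dimensions
$$n_1=a_k-a_{k-1}-1,\qquad n_2\le a_k+a_{k-1}-2a_{k-2}-1.$$
As $\beta'$ ranges over all of $H^0(\End\Lambda(-2))$, the quadratic forms $\beta_1'\beta_2-\beta_2'\beta_1$ make up a space of dimension at most
$$n_1+n_2-1\le2a_k-2a_{k-2}-3\le a_k+a_{k-1}+a_{k-2}-3\le d.$$
By (\ref{parallel}) our form vanishes at $d$ general points, so it is zero. Now $\beta_1$ and $\beta_1'$ involve only the last summand of $\Lambda$, so $\beta_1'/\beta_1$ is a rational function of $z$. It has no poles, because $\beta_2'=(\beta_1'/\beta_1)\beta_2$ and the general $\beta_2$ does not vanish on a fibre where $\beta_1$ does. It is therefore constant, and by (\ref{parallel}) all the ratios $t_s'/t_s$ are equal. The conormal space of $Z_a$ has dimension one.

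The inequalities in the statement hold for a positive proportion of the partitions with $k$ parts and $|a|\le N/3k$, which gives the lower bound. The upper bound comes from Theorem \ref{main}.
\end{prf}

\end{document}
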